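\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title[Optimal growth under the Kreiss condition]{Power weights and the optimal growth of Kreiss bounded operators and semigroups}
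\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal growth exponent of an operator or a $C_0$-semigroup with Kreiss constant $K$, on Hilbert spaces and, under positivity, on non commutative $L_p$-spaces, $1<p<\infty$. It is attained for every $K$, and on Hilbert spaces it equals $1-(K-\sqrt{K^2-1})^2$. In discrete time, we also obtain an exponent less than $1$ on every superreflexive space, with no positivity, and we deduce a characterization of superreflexivity.
\end{abstract}

\maketitle

\section{Introduction}

The Kreiss condition is the resolvent estimate that every power bounded operator and every bounded semigroup satisfies at first order. In infinite dimension it does not imply boundedness, and one would like to know how much growth it allows. It was recently discovered that, on many classical spaces, the growth is at most a power of time with exponent strictly less than $1$.

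This paper has two goals. The first is to compute the best exponent as a function of the Kreiss constant, for Hilbert spaces and for positive maps on non commutative $L_p$-spaces. The second is to identify the geometric property of the space that makes the exponent less than $1$.\\

\noindent \textbf{Background and notations.} Banach spaces are complex, $1<p<\infty$, and $p'$ is the conjugate exponent. We write $R(\lambda,A)=(\lambda-A)^{-1}$. The Kreiss constant of an operator $T$ with spectrum in the closed unit disc is
$$K_T=\sup_{|z|>1}(|z|-1)\|R(z,T)\|=\sup_{0<r<1,\ z\in\bT}(1-r)\|(1-rzT)^{-1}\|.$$
For a $C_0$-semigroup $T=(T_t)_{t\geq0}$ whose generator $A$ has its spectrum in the closed left half-plane, it is
$$K_T=\sup_{\Re\lambda>0}\Re(\lambda)\|R(\lambda,A)\|.$$
In both cases $K_T\geq1$, and $T$ is called Kreiss bounded when $K_T<\infty$.

A Kreiss bounded operator on a Banach space satisfies $\|T^n\|=O(n)$, see \cite{LN}. Logarithmic gains were obtained on Hilbert spaces \cite{CCEL,BM,Arn22}, on UMD spaces \cite{Cuny}, and for positive semigroups on $L_p$ \cite{AC}. On the other hand, every exponent less than $1$ occurs on a Hilbert space if $K_T$ is allowed to be large \cite{STW,EZ,BM}. Constants close to $1$ are studied in \cite{CTY}.

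Arnold \cite{Arn26} proved the first polynomial gap in these settings. For positive operators and semigroups on a commutative $L_p$ with $K_T\leq K$, he obtained the exponent
\begin{equation}\label{arnold}
1-\frac1m\log_2\big(1+(2eK)^{-m}\big),\qquad m=\min(p,p'),
\end{equation}
and the same exponent with $m=2$ on Hilbert spaces. He also proved a polynomial gap for operators on UMD spaces. Coine, Laforge and Ricard \cite{CLR} treated positive operators and semigroups on the non commutative $L_p$-space of a semifinite von Neumann algebra. Their exponent for operators is $1-\frac1p\log_4(1+(4C_T)^{-p})$, where the Ces\`aro constant $C_T$ is comparable to $K_T$. They also built positive examples with growth $t^\gamma$ and Kreiss constant $O((1-\gamma)^{-1})$.

We find the exact exponent. For $0\leq a<1/p'$, consider the Volterra operator
\begin{equation}\label{volterra}
V_af(s)=\int_0^s e^{-(s-u)}\Big(\frac su\Big)^a f(u)\,du
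\end{equation}
on $L_p(0,\infty)$. For every $K\geq1$ there is a unique $a=a_p(K)$ for which it has norm $K$. Put
$$\gamma_p(K)=a_p(K)+a_{p'}(K)\in[0,1).$$
We prove (Theorems \ref{disc} and \ref{cont}) that positive operators and semigroups on a non commutative $L_p$ with $K_T\leq K$ satisfy
$$\|T^n\|=O\big(n^{\gamma_p(K)}\big)\qquad\text{and}\qquad\|T_t\|=O\big(t^{\gamma_p(K)}\big).$$
On a Hilbert space the same holds, without positivity, with
$$\gamma_2(K)=1-\big(K-\sqrt{K^2-1}\big)^2.$$
For every $p$ and every $K$, these rates are attained by a positive operator and a positive semigroup on a commutative $L_p$ with Kreiss constant exactly $K$ (Theorems \ref{excont} and \ref{exdisc}). For instance $\gamma_2(5/4)=3/4$, whereas \eqref{arnold} exceeds $0.98$. The exponent $\gamma_p(K)$ tends to $0$ as $K\to1$. As $K\to\infty$, the gap $1-\gamma_p(K)$ is equivalent to an explicit multiple of $K^{-m}$, so the gap in \eqref{arnold} has the right order in that regime. For $p\neq2$ we have no closed formula for $\gamma_p$.\\

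We then drop positivity in discrete time. We show that
$$\|T^n\|=O(n^{1-\eps})\quad\text{for some }\eps>0$$
for every Kreiss bounded operator on a superreflexive space (Theorem \ref{convex} and Corollary \ref{super}). This class is strictly larger than the UMD class treated in \cite{Arn26}, see \cite{Bou}. Conversely, if such a bound holds uniformly on the subspaces of $X$, then $X$ is superreflexive (Theorem \ref{charac}). For arbitrary operators on a non commutative $L_p$ we get $\eps\geq c_pK^{-2}$, and this order in $K$ is optimal. We do not determine the exact exponent for non positive operators when $p\neq2$.\\

As in \cite{Wei98,Arn26,CLR}, our starting point is a convolution inequality. It turns the norm of an orbit into a weight on the half-line for which the exponential means are bounded by $K$. The new step is to show that a power weight is extremal among those. The norm of a positive kernel is a log-convex function of the logarithm of the weight, as in \cite{SW}. We take the tangent inequality at a power weight, using an extremal function of $V_a$, and we integrate it over all dilations. This replaces the dyadic iteration of \cite{Arn26,CLR} and loses nothing in the exponent.

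\bigskip

\noindent \textbf{Organization of the paper.} Section \ref{sec2} contains the reduction to weights, the study of $V_a$ and the extremality of power weights. In Section \ref{sec3} we prove the upper estimates, first for operators, then for semigroups, and finally on uniformly convex spaces. Section \ref{sec4} gives the examples that show optimality, including the characterization of superreflexivity.

\section{Positive kernels and power weights}\label{sec2}

\subsection{From orbits to weights}

Let $(\M,\tau)$ be a semifinite von Neumann algebra. We need the convolution inequality for positive kernels, due to Weis \cite{Wei98} in the commutative case and to Coine, Laforge and Ricard \cite{CLR} in general. We include a short proof for positive functions. It follows the duality argument of Vogt \cite{Vogt}, with H\"older's inequality replaced by the next lemma. The lemma is a version of Lieb's concavity theorem for positive maps, and is proved by interpolation as in \cite{Lieb}.

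\begin{lemma}\label{holder}
Let $U$ be a bounded positive map on $L_p(\M)$. Let $(x_k)$ in $L_p(\M)^+$ and $(y_k)$ in $L_{p'}(\M)^+$ be finite families, and put $x=(\sum_k x_k^p)^{1/p}$ and $y=(\sum_k y_k^{p'})^{1/p'}$. Then
$$\sum_k\tau\big(y_kU(x_k)\big)\leq\tau\big(yU(x)\big).$$
\end{lemma}

\begin{proof}
The map $h\mapsto h^p$ is a homeomorphism from $L_p(\M)^+$ onto $L_1(\M)^+$, see \cite{Ric}. So both sides are continuous in the $x_k$ and $y_k$. We may thus assume that these are invertible elements of $\N=e\M e$, for some projection $e$ of finite trace. The bounded bilinear form
$$B(\xi,\eta)=\tau\big(y^{1/2}\eta y^{1/2}\,U(x^{1/2}\xi x^{1/2})\big),\qquad \xi,\eta\in\N,$$
is non negative on $\N^+\times\N^+$. If $u\in\N$ is unitary and $b,c\in\N$, then
\begin{equation}\label{CS}
|B(u,bc)|\leq B(e,bb^*)^{1/2}B(e,c^*c)^{1/2}.
\end{equation}
Indeed, by norm approximation we may take $u=\sum_j\zeta_jq_j$, a finite sum with $|\zeta_j|=1$ and projections $q_j$ adding up to $e$. We then apply the Cauchy--Schwarz inequality to each positive functional $B(q_j,\cdot)$, and once more to the sum over $j$. The same inequality holds with the two variables of $B$ exchanged.

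Put $\rho=x^p$, $\sigma=y^{p'}$ and
$$\xi_k(z)=\rho^{-z/2}x_k^{pz}\rho^{-z/2},\qquad \eta_k(z)=\sigma^{-(1-z)/2}y_k^{p'(1-z)}\sigma^{-(1-z)/2}.$$
The function $\Phi(z)=\sum_kB(\xi_k(z),\eta_k(z))$ is entire and bounded on the strip $0\leq\Re z\leq1$, and $\Phi(1/p)$ is the sum to be estimated. If $\Re z=0$, then $\xi_k(z)$ is unitary and $\eta_k(z)=b_kc_k$, with
$$b_k=\sigma^{-(1-z)/2}y_k^{p'(1-z)/2},\qquad c_k=y_k^{p'(1-z)/2}\sigma^{-(1-z)/2},\qquad \sum_kb_kb_k^*=\sum_kc_k^*c_k=e.$$
Hence $|\Phi(z)|\leq B(e,e)$ by \eqref{CS}. The line $\Re z=1$ is symmetric. The three lines theorem gives $\Phi(1/p)\leq B(e,e)=\tau(yU(x))$.
\end{proof}

\begin{notation}
A weight is a non negative, measurable, locally bounded function $w$ on $[0,\infty)$. For $\lambda>0$ we put
$$E_\lambda h(s)=\lambda\int_0^se^{-\lambda(s-u)}h(u)\,du,$$
and we let $\kappa_p(w,\lambda)$ be the least $\kappa$ such that $\int(E_\lambda h)^pw\leq\kappa^p\int h^pw$ for all measurable $h\geq0$.
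\end{notation}

We say that an operator or a $C_0$-semigroup $T$ on $X$ satisfies $(H_p)$ in either of the following cases:
\begin{itemize}
\item $X=L_p(\M)$ and $T$ is positive;
\item $p=2$ and $X$ is a Hilbert space. In this case we agree to call every vector positive.
\end{itemize}
The adjoint of $T$ then satisfies $(H_{p'})$ and has the same Kreiss constant.

\begin{prop}\label{orbit}
Assume that $T$ satisfies $(H_p)$ and $K_T\leq K$. Let $x\in X$ be positive. Put $w(s)=\|T_sx\|^p$ for a semigroup and $w(s)=\|T^{\lfloor s\rfloor}x\|^p$ for an operator. Then $\kappa_p(w,\lambda)\leq Ke^{2\lambda}$ for all $\lambda>0$.
\end{prop}

\begin{proof}
We begin with semigroups. We claim that
\begin{equation}\label{conv}
\int_0^\infty\Big\|\lambda\int_0^se^{-\lambda t}T_tf(s-t)\,dt\Big\|^pds\leq K^p\int_0^\infty\|f(s)\|^pds
\end{equation}
for every bounded, measurable, compactly supported $f:[0,\infty)\to X$ with positive values.

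On a Hilbert space, the Gearhart--Pr\"uss theorem \cite[Theorem 5.2.1]{ABHN} shows that the growth bound of $T$ is at most $0$. So the convolution in \eqref{conv} has the symbol $\xi\mapsto\lambda R(\lambda+i\xi,A)$, and the claim follows from Plancherel's theorem.

In the positive case, we have $R(\lambda,A)=\int_0^\infty e^{-\lambda t}T_t\,dt$ for $\lambda>0$, as a strong improper integral \cite[Theorem 5.3.1]{ABHN}. Let $f$ and $g$ be compactly supported step functions on $[0,\infty)$ with values in $L_p(\M)^+$ and $L_{p'}(\M)^+$, extended by $0$ to $\bR$. Put $x_f=(\int f^p)^{1/p}$ and $y_g=(\int g^{p'})^{1/p'}$, so that $\|x_f\|_p^p=\int\|f\|_p^p$ and $\|y_g\|_{p'}^{p'}=\int\|g\|_{p'}^{p'}$. Fix $t\geq0$. Using intervals on which both $f$ and $g(\cdot+t)$ are constant, Lemma \ref{holder} gives
$$\int_\bR\tau\big(g(u+t)\,T_tf(u)\big)\,du\leq\tau(y_gT_tx_f).$$
We integrate against $\lambda e^{-\lambda t}dt$. The right side becomes $\lambda\tau(y_gR(\lambda,A)x_f)\leq K\|x_f\|_p\|y_g\|_{p'}$. The claim follows by duality and approximation.

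Now take $f(s)=h(s)T_sx$ in \eqref{conv}, with $h\geq0$ bounded and compactly supported. The vector inside the norm on the left is $E_\lambda h(s)\,T_sx$. By monotone convergence, $\kappa_p(w,\lambda)\leq K$.

For an operator, the same argument with sums and $\sum_kr^kT^k=(1-rT)^{-1}$ gives, for $0<r<1$ and all scalars $c_k\geq0$,
\begin{equation}\label{convd}
\sum_{j\geq0}\Big((1-r)\sum_{k\leq j}r^{j-k}c_k\Big)^p\|T^jx\|^p\leq K^p\sum_{k\geq0}c_k^p\|T^kx\|^p.
\end{equation}
Take $r=e^{-\lambda}$ and $c_k=\int_k^{k+1}h$, so that $c_k^p\leq\int_k^{k+1}h^p$. For $j\leq s<j+1$ we have $E_\lambda h(s)\leq\lambda e^\lambda\sum_{k\leq j}r^{j-k}c_k$. We conclude because $\lambda\leq e^\lambda(1-r)$.
\end{proof}

\subsection{The Volterra operator}

Let $V_a(s,u)$ be the kernel of the operator \eqref{volterra}, and let $\nu_p(a)$ be its norm on $L_p(0,\infty)$. Clearly $\nu_p(0)=1$. A change of density and a dilation give
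\begin{equation}\label{power}
\kappa_p(s^{ap},\lambda)=\nu_p(a)\qquad\text{for all }\lambda>0.
\end{equation}

\begin{prop}\label{nu}
The operator $V_a-V_0$ is compact for $0\leq a<1/p'$, and $\nu_p$ is a continuous increasing bijection from $[0,1/p')$ onto $[1,\infty)$. Moreover,
$$\lim_{a\to1/p'}(1-ap')^{1/p'}\nu_p(a)=\frac{\Gamma(p)^{1/p}}p\qquad\text{and}\qquad\nu_2(a)=\frac{1-a}{\sqrt{1-2a}}.$$
\end{prop}

\begin{proof}
Fix $L>0$. For $s>u>L$, we have $0\leq(V_a-V_0)(s,u)\leq L^{-1}(s-u)e^{-(s-u)}$, so this part of $V_a-V_0$ has norm at most $1/L$. For $u\leq L$, we have $V_a(s,u)\leq e^L\,s^ae^{-s}\,u^{-a}$. This is the product of a function of $s$ in $L_p$ and a function of $u$ in $L_{p'}(0,L)$. By dominated convergence, the part $u\leq L$ of $V_a-V_0$ sends weakly null sequences to norm null ones. Letting $L\to\infty$, we see that $V_a-V_0$ is compact.

The same splitting gives, with $m_L=\|u^{-a}\|_{L_{p'}(0,L)}=\big(L^{1-ap'}/(1-ap')\big)^{1/p'}$,
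$$\|s^ae^{-s}\|_{L_p(L,\infty)}\,m_L\leq\nu_p(a)\leq e^L\|s^ae^{-s}\|_p\,m_L+1+1/L.$$
We obtain the stated limit by letting $a\to1/p'$ and then $L\to0$, since $\|s^{1/p'}e^{-s}\|_p=\Gamma(p)^{1/p}/p$.

For $a>0$, testing on $1_{(0,L)}$ gives
$$L\nu_p(a)\geq\langle V_a1_{(0,L)},1_{(0,L)}\rangle\geq L-1+a\iint_{0<u<s<L}e^{-(s-u)}\log\frac su\,ds\,du.$$
The double integral is at least $e^{-2}\int_0^{L-2}\log(1+1/u)\,du$, which tends to infinity with $L$. Hence $\nu_p(a)>1$. By H\"older's inequality, $a\mapsto\langle V_af,g\rangle$ is log-convex for $f,g\geq0$. So $\log\nu_p$ is convex, vanishes at $0$ and is positive elsewhere. It is therefore continuous and strictly increasing on $[0,1/p')$.

Finally, let $p=2$, $0<a<1/2$ and $\theta=a/(1-a)$. The functions $F(s)=s^{-a}(1-a+s)e^{-\theta s}$ and $G(s)=s^{1-a}e^{-\theta s}$ are positive and belong to $L_2$. Direct integration gives $V_aF=\frac{1-a}{1-2a}G$ and $V_a^*G=(1-a)F$. The Schur test shows that $\nu_2(a)^2\leq(1-a)^2/(1-2a)$. Equality holds because this number is an eigenvalue of $V_a^*V_a$.
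\end{proof}

\begin{defi}
For $K\geq1$, we put $a_p(K)=\nu_p^{-1}(K)$ and $\gamma_p(K)=a_p(K)+a_{p'}(K)$.
\end{defi}

Thus $\gamma_p=\gamma_{p'}$ is a continuous increasing bijection from $[1,\infty)$ onto $[0,1)$. For $p=2$, the number $\beta=1-\gamma_2(K)$ solves $\beta^{1/2}+\beta^{-1/2}=2K$, whence
\begin{equation}\label{gamma2}
\gamma_2(K)=1-\big(K-\sqrt{K^2-1}\big)^2.
\end{equation}
In particular $1-\gamma_2(K)\sim1/(4K^2)$ as $K\to\infty$. For $p>2$, Proposition \ref{nu} gives
$$1-\gamma_p(K)\sim\frac1{p'}\Big(\frac{\Gamma(p)^{1/p}}{pK}\Big)^{p'}\qquad(K\to\infty).$$

\begin{lemma}\label{extremal}
Let $K>1$, $a=a_p(K)$ and $V=V_a$. There are non negative functions $F\in L_p(0,\infty)$ and $G\in L_{p'}(0,\infty)$, of norm one, such that
$$VF=KG^{p'-1},\qquad V^*G=KF^{p-1}.$$
The function $s^{ap'}(F^p+G^{p'})$ is bounded on bounded intervals. Moreover $\Psi(s)=\int_0^s(F^p-G^{p'})$ satisfies, for some $c,C>0$,
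$$0\leq\Psi\leq1,\qquad\int_0^\infty\Psi\leq K,\qquad cs\leq\Psi(s)\leq Cs^{1-ap'}\quad(0<s\leq1).$$
\end{lemma}

\begin{proof}
Choose a weakly convergent sequence of unit vectors $G_n\geq0$ in $L_{p'}$ with $\|V^*G_n\|_{p'}\to K$. Put $F_n=(V^*G_n/\|V^*G_n\|_{p'})^{p'-1}$. Then $\|F_n\|_p=1$ and $\|VF_n\|_p\geq\langle F_n,V^*G_n\rangle\to K$. Since $V(\cdot,u)\in L_p$ for every $u>0$, the sequence $F_n$ converges pointwise, hence weakly, to some $F\geq0$. Since $V(s,\cdot)\in L_{p'}$, we also have $VF_n\to VF$ pointwise.

The Brezis--Lieb lemma \cite{BL} says that $\|f_n\|_p^p-\|f_n-f\|_p^p\to\|f\|_p^p$ when $(f_n)$ is bounded in $L_p$ and tends to $f$ a.e. Therefore
$$\|F_n-F\|_p^p\to\theta:=1-\|F\|_p^p,\qquad\|V(F_n-F)\|_p^p\to K^p-\|VF\|_p^p\geq K^p\theta.$$
As $V-V_0$ is compact and $\|V_0\|=1$, the second limit is at most $\theta$. Since $K>1$, we get $\theta=0$, so $\|F\|_p=1$ and $\|VF\|_p=K$. Put $G=(VF/K)^{p-1}$. Then $\|G\|_{p'}=1$ and $\langle F,V^*G\rangle=K$. The equality case of H\"older's inequality gives $V^*G=KF^{p-1}$.

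Let $I(s)=\int_0^se^uu^{-a}F(u)\,du$ and $J(s)=\int_s^\infty e^{-u}u^aG(u)\,du$. Both are locally absolutely continuous on $[0,\infty)$, and
$$VF(s)=s^ae^{-s}I(s),\qquad V^*G(s)=s^{-a}e^sJ(s).$$
So $G$ and $s^{ap'}F^p$ are bounded on bounded intervals, which also gives $\Psi(s)\leq Cs^{1-ap'}$ on $(0,1]$. Next, $(IJ)'=F\,V^*G-G\,VF=K(F^p-G^{p'})$ and $I(0)=0$. Hence
$$\Psi=K^{-1}\,VF\cdot V^*G=KF^{p-1}G^{p'-1}.$$
Thus $\Psi\geq0$, and $\int\Psi\leq K$ by H\"older's inequality. The bound $\Psi\leq1$ is clear. Finally, $G(s)>0$ for large $s$, so $J(1)>0$. It follows that $V^*G$ and $F$ are bounded below on $(0,1]$. Then so are $VF(s)/s$ and $\Psi(s)/s$.
\end{proof}

\subsection{Extremality of power weights}

The next theorem says that, in geometric mean, no weight with constant $K$ grows faster than the power weight with the same constant.

\begin{thm}\label{weights}
Let $K>1$ and $a=a_p(K)$. Let $w$ be a weight with $\int_0^1w\leq1$ and $\kappa_p(w,\lambda)\leq Ke^{2\lambda}$ for $0<\lambda\leq1$. Then
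$$\frac1t\int_0^t\log\big(1+s^{-ap}w(s)\big)\,ds\leq C_{p,K}\qquad(t\geq1),$$
where $C_{p,K}$ depends only on $p$ and $K$.
\end{thm}

\begin{proof}
Let $V$, $F$, $G$ and $\Psi$ be as in Lemma \ref{extremal}. Fix $t\geq1$ and define $W$ and $\phi$ by
$$W(s)=s^{ap}+w(s)1_{[0,t]}(s)=s^{ap}e^{p\phi(s)}.$$
The function $\phi$ is non negative, vanishes on $(t,\infty)$, and has at worst a logarithmic singularity at $0$. By Lemma \ref{extremal}, the integrals involving $\phi$ below converge absolutely.

On $[0,t]$, the function $E_\lambda h$ depends only on $h1_{[0,t]}$. So $\kappa_p(w1_{[0,t]},\lambda)\leq\kappa_p(w,\lambda)$. The inequality defining $\kappa_p$ is additive in the weight, so \eqref{power} gives $\kappa_p(W,\lambda)\leq Ke^{2\lambda}$ for $0<\lambda\leq1$. We apply this to $h(u)=F(\lambda u)W(u)^{-1/p}$, rescale, and integrate against $G$. This yields
$$\iint\exp\big(\phi(s/\lambda)-\phi(u/\lambda)\big)\,\frac{G(s)V(s,u)F(u)}K\,du\,ds\leq e^{2\lambda}.$$
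The fraction is a probability density, with marginals $G(s)^{p'}$ and $F(u)^p$. By Jensen's inequality, $\int\phi(s/\lambda)(G^{p'}-F^p)(s)\,ds\leq2\lambda$. In other words,
$$\int_0^\infty\phi(s)\Psi'(\lambda s)\,ds\geq-2\qquad(0<\lambda\leq1).$$
Integrating over $\lambda\in[1/t,1]$, we obtain
\begin{equation}\label{scales}
\frac ct\int_0^t\phi(s)\,ds\leq\int_0^\infty\phi(s)\Psi(s/t)\,\frac{ds}s\leq2+\int_0^\infty\phi(s)\Psi(s)\,\frac{ds}s.
\end{equation}

It remains to bound the last integral independently of $t$ and $w$. For $L\geq1$ we have $E_{1/L}1_{[0,1]}\geq1/(eL)$ on $[1,L]$. Hence $\int_1^Lw\leq(e^3KL)^p$, and so $\int_1^\infty s^{-p-2}w(s)\,ds$ is bounded in terms of $p$ and $K$. The inequality $\log(1+\alpha\beta)\leq\log(1+\alpha)+\beta$, valid for $\alpha,\beta\geq0$, gives
$$p\phi(s)\leq\begin{cases}\log(1+s^{-ap-1})+sw(s),&0<s\leq1,\\ \log(1+s^{p+1})+s^{-p-1}w(s),&s>1.\end{cases}$$
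We multiply by $\Psi(s)/s$ and integrate. The terms containing $w$ are controlled using $\Psi\leq1$. The logarithmic terms are controlled using $\Psi(s)\leq Cs^{1-ap'}$ on $(0,1]$ and $\int\Psi\leq K$ on $(1,\infty)$. The theorem now follows from \eqref{scales}.
\end{proof}

\section{Estimates for Kreiss bounded operators and semigroups}\label{sec3}

\subsection{Discrete case}

\begin{thm}\label{disc}
Let $T$ be a positive operator on $L_p(\M)$, with $(\M,\tau)$ semifinite and $1<p<\infty$. If $K_T\leq K$, then
$$\|T^n\|\leq C\,n^{\gamma_p(K)}\qquad(n\geq1),$$
where $C$ depends only on $p$ and $K$. The same estimate holds with $p=2$ for every operator on a Hilbert space with $K_T\leq K$.
\end{thm}

\begin{proof}
A vector in the unit ball of $L_p(\M)$ or $L_{p'}(\M)$ has the form $x_1-x_2+i(x_3-x_4)$, with positive $x_j$ in the unit ball. So it suffices to estimate $\langle T^nx,y\rangle$ for positive $x,y$ of norm at most one. We may assume that this quantity is not $0$.

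Suppose that $K>1$, and write $a=a_p(K)$, $a'=a_{p'}(K)$ and $t=n+1$. Put $w(s)=\|T^{\lfloor s\rfloor}x\|^p$ and $w_*(s)=\|(T^*)^{\lfloor s\rfloor}y\|^{p'}$. For almost every $s\in(0,t)$ we have $\lfloor s\rfloor+\lfloor t-s\rfloor=n$. Therefore
\begin{equation}\label{split}
|\langle T^nx,y\rangle|\leq w(s)^{1/p}w_*(t-s)^{1/p'}\leq t^{a+a'}\Big(1+\frac{w(s)}{s^{ap}}\Big)^{1/p}\Big(1+\frac{w_*(t-s)}{(t-s)^{a'p'}}\Big)^{1/p'}.
\end{equation}
By Proposition \ref{orbit}, Theorem \ref{weights} applies to $w$ with exponent $p$ and to $w_*$ with exponent $p'$. We take logarithms in \eqref{split} and average over $s\in(0,t)$. This gives
$$|\langle T^nx,y\rangle|\leq t^{\gamma_p(K)}\exp\big(C_{p,K}/p+C_{p',K}/p'\big).$$

If $K=1$, we use \eqref{convd} with $c_k=1/\|T^kx\|$ for $k\leq n$ and $c_k=0$ for $k>n$. We keep only the terms with $j\leq n$ and $k\in\{j-1,j\}$. With $\Sigma=\sum_{j=1}^n\|T^jx\|/\|T^{j-1}x\|$, H\"older's inequality gives $(1-r)(n+1+r\Sigma)\leq n+1$. Letting $r\to0$, we get $\Sigma\leq n+1$. By the arithmetic-geometric mean inequality, $\|T^nx\|\leq(1+1/n)^n\|x\|\leq e$.
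\end{proof}

\subsection{Continuous case}

\begin{thm}\label{cont}
Let $(T_t)_{t\geq0}$ be a positive $C_0$-semigroup on $L_p(\M)$, with $(\M,\tau)$ semifinite and $1<p<\infty$. Put $M=\sup_{0\leq s\leq1}\|T_s\|$. If $K_T\leq K$, then
$$\|T_t\|\leq CM^2\,t^{\gamma_p(K)}\qquad(t\geq1),$$
where $C$ depends only on $p$ and $K$. The same estimate holds with $p=2$ for every $C_0$-semigroup on a Hilbert space with $K_T\leq K$.
\end{thm}

\begin{proof}
If $K=1$, the semigroup is contractive by the Hille--Yosida theorem. Let $K>1$, and let $x,y$ be positive of norm at most $1/M$. The adjoint semigroup is strongly continuous, by reflexivity. The weights $w(s)=\|T_sx\|^p$ and $w_*(s)=\|T_s^*y\|^{p'}$ have integral at most $1$ on $[0,1]$. By Proposition \ref{orbit}, Theorem \ref{weights} applies to both. Inequality \eqref{split} holds with $T_t$ in place of $T^n$, and we finish as in the discrete case.
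\end{proof}

\subsection{Uniformly convex spaces}

Let $2\leq q<\infty$ and $0<c\leq1$. A Banach space $X$ is $q$-uniformly convex with constant $c$ if
\begin{equation}\label{quc}
\|u+v\|^q+\|u-v\|^q\geq2\|u\|^q+2c\|v\|^q\qquad(u,v\in X).
\end{equation}
By integration, \eqref{quc} then also holds in $L_q(\bT;X)$, where $\bT$ carries its Haar probability measure.

As in \cite{Arn26,CLR}, we look for a fixed gain at each dyadic scale. For UMD spaces, \cite{Arn26} works with sharp Fourier projections. We use smooth multipliers instead, since they are bounded for every $X$, and we draw the gain from \eqref{quc}. This is in the spirit of James's estimates for bases in superreflexive spaces \cite{James}. Uniform convexity was used by Nikolski \cite{Nik} for the dimension dependence in the Kreiss matrix theorem.

For a sequence $m$ on $\bZ$, let $\|m\|_B$ be the total variation of the measure $\mu$ on $\bT$ such that $m(k)=\int\zeta^kd\mu(\zeta)$, if there is one. We recall a standard estimate of Carlson--Beurling type.

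\begin{lemma}\label{carlson}
Let $0<\lambda\leq1$ and $n\in\bZ$. Assume that $|m(k)|\leq De^{-\lambda|k-n|/2}$ and $|m(k)-m(k-1)|\leq D\lambda e^{-\lambda|k-n|/2}$ for all $k\in\bZ$. Then $\|m\|_B\leq CD$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\widehat m(z)=\sum_km(k)z^k$. By Parseval's identity, $\|(\lambda+|1-z|)\widehat m\|_{L_2(\bT)}\leq CD\lambda^{1/2}$. Also $\|(\lambda+|1-z|)^{-1}\|_{L_2(\bT)}\leq C\lambda^{-1/2}$. The Cauchy--Schwarz inequality then bounds $\|m\|_B=\|\widehat m\|_{L_1(\bT)}$.
\end{proof}

\begin{thm}\label{convex}
There is an absolute constant $C\geq1$ with the following property. If $X$ is $q$-uniformly convex with constant $c$, and $T$ is an operator on $X$ with $K_T\leq K$, then
$$\|T^n\|\leq CK\,n^{1-\eps}\quad(n\geq1),\qquad\text{where }\eps=\frac1q\log_2\big(1+c\,(CK)^{-q}\big).$$
\end{thm}

\begin{proof}
All the constants $C$, $C_0$, $C_1$ below are absolute. Fix $n\geq1$ and a unit vector $x$. For an exponentially decaying sequence $f$ on $\bZ$, put
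$$\widetilde f(z)=\sum_{k\geq0}f(k)z^kT^kx,\qquad[f]=\|\widetilde f\|_{L_q(\bT;X)}.$$
The series converges uniformly on $\bT$, because the spectral radius of $T$ is at most $1$. Taking a Fourier coefficient, and using rotation invariance, we have
\begin{equation}\label{mult}
|f(n)|\,\|T^nx\|\leq[f],\qquad[mf]\leq\|m\|_B[f].
\end{equation}
For $0<\lambda\leq1$, let $f_\lambda(k)=e^{-\lambda|k-n|}$. For $\lambda\leq1/2$, let $g_\lambda=f_\lambda-f_{2\lambda}$. We prove three estimates.

\smallskip
{\it Step 1: convexity.} Let $u=(f_\lambda+f_{2\lambda})/2$. Then $f_{2\lambda}=mu$, where $m(k)=2/(1+e^{\lambda|k-n|})$. The function $s\mapsto2/(1+e^s)$ is convex on $[0,\infty)$ and decreases from $1$ to $0$. By P\'olya's criterion, $m(n+\cdot)$ is positive definite, so $\|m\|_B=1$. Hence $[f_{2\lambda}]\leq[u]$. Applying \eqref{quc} to $\widetilde u$ and $\widetilde g_\lambda/2$, we get
\begin{equation}\label{step1}
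[f_\lambda]^q\geq[f_{2\lambda}]^q+c\,2^{-q}[g_\lambda]^q.
\end{equation}

\smallskip
{\it Step 2: the resolvent.} We claim that
\begin{equation}\label{step2}
[f_{2\lambda}]\leq C_0K\big([g_\lambda]+\lambda^{-1}\big).
\end{equation}
Put $r=e^{-\lambda}$ and $h(k)=(1-r)\sum_{i\geq0}r^ig_\lambda(k-i)$. Then $0\leq h\leq1$, and
\begin{equation}\label{rec}
h(k)-rh(k-1)=(1-r)g_\lambda(k).
\end{equation}
This gives $(1-rzT)\widetilde h(z)=(1-r)\widetilde g_\lambda(z)+rh(-1)x$. The Kreiss condition yields $[h]\leq K[g_\lambda]+K/(1-r)$. So it suffices to show that $m=f_{2\lambda}/h$ satisfies $\|m\|_B\leq C$.

If $|k-i-n|\geq1/\lambda$, then $g_\lambda(k-i)\geq\frac12f_\lambda(k-i)\geq\frac12r^if_\lambda(k)$. For fixed $k$, the number $L$ of indices $i\geq0$ excluded by this condition is at most $3/\lambda$. Hence
$$h(k)\geq\frac{1-r}2f_\lambda(k)\sum_{i\geq L}r^{2i}\geq\frac{e^{-6}}4f_\lambda(k).$$
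Consequently $0<m\leq Cf_\lambda$, and also $g_\lambda(k)\leq Ch(k-1)$. By \eqref{rec}, $e^{-\lambda}\leq h(k)/h(k-1)\leq1+C\lambda$. Consecutive values of $f_{2\lambda}$ have ratio $e^{\pm2\lambda}$, so $|m(k)-m(k-1)|\leq C\lambda m(k)$. Lemma \ref{carlson} now gives $\|m\|_B\leq C$.

\smallskip
{\it Step 3: the largest scale.} We claim that
\begin{equation}\label{step3}
[f_\lambda]\leq C_1K\lambda^{-1}\qquad\text{if }\lambda\leq1/n.
\end{equation}
For $k\geq0$, we have $f_\lambda(k)=m(k)e^{-\lambda|k|/2}$, where $m(k)=e^{-\lambda|k-n|+\lambda k/2}$ on $\bZ$. As $\lambda n\leq1$, Lemma \ref{carlson} gives $\|m\|_B\leq C$. The Kreiss condition gives $[e^{-\lambda|\cdot|/2}]\leq K/(1-e^{-\lambda/2})$, and \eqref{step3} follows. We may assume that $C_1\geq4C_0\geq1$.

\smallskip
We now iterate. Put $N_j=[f_{2^{-j}}]$, and let $J\geq0$ be the least integer such that $N_J\leq C_1K2^J$. By \eqref{step3}, $J$ exists and $2^J\leq2n$. If $1\leq j\leq J$, then $N_{j-1}>2C_0K2^j$, so \eqref{step2} gives $[g_{2^{-j}}]\geq N_{j-1}/(2C_0K)$. By \eqref{step1}, we get $N_j\geq2^\eps N_{j-1}$, where $2^{q\eps}=1+c(2C_1K)^{-q}$. Note that $\eps\leq1$. With \eqref{mult}, we conclude that
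$$\|T^nx\|\leq N_0\leq2^{-\eps J}N_J\leq C_1K2^{(1-\eps)J}\leq2C_1Kn^{1-\eps}.\qedhere$$
\end{proof}

Recall that $X$ is superreflexive if every Banach space finitely representable in $X$ is reflexive.

\begin{cor}\label{super}
Let $X$ be superreflexive and $K\geq1$. There are $C,\eps>0$ such that $\|T^n\|\leq Cn^{1-\eps}$, $n\geq1$, for every operator $T$ with $K_T\leq K$ on a closed subspace of $X$.
\end{cor}

\begin{proof}
By Pisier's theorem \cite{Pis}, the real space $X$ has an equivalent norm $|\cdot|$ satisfying \eqref{quc} for some $q$ and $c$. Then $(\int_\bT|\zeta x|^qd\zeta)^{1/q}$ is an equivalent complex norm that satisfies \eqref{quc}. Changing the norm multiplies Kreiss constants by a bounded factor, and Theorem \ref{convex} applies.
\end{proof}

\begin{cor}\label{nclp}
Let $\M$ be any von Neumann algebra, $1<p<\infty$ and $m=\min(p,p')$. Every operator $T$ on $L_p(\M)$ with $K_T\leq K$ satisfies
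$$\|T^n\|\leq CK\,n^{1-c(m-1)/K^2}\qquad(n\geq1),$$
where $c,C>0$ are absolute constants.
\end{cor}

\begin{proof}
Passing to the adjoint, we may assume that $p\leq2$. Then $L_p(\M)$ satisfies \eqref{quc} with $q=2$ and constant $p-1$, by \cite{BCL} for Schatten classes and \cite{RX} in general. We apply Theorem \ref{convex} and the inequality $\log_2(1+s)\geq s$ on $[0,1]$.
\end{proof}

\section{Optimal examples}\label{sec4}

\subsection{Gluing two power weights}

Shifts whose weight is made of two power singularities already appear in \cite{STW,BM,CLR}. To reach the exact constant, we insert a downward jump between the two halves. The size of the jump does not depend on the length of the interval, so it does not affect the exponent.

For a positive function $\omega$ on an interval $I$, let $R_\lambda^\omega$ be the operator on $L_p(I)$ with kernel
$$\lambda e^{-\lambda(s-u)}\frac{\omega(s)}{\omega(u)}1_{\{u<s\}}.$$

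\begin{notation}
Fix $K>1$. Put $a=a_p(K)$, $a'=a_{p'}(K)$, $\gamma=a+a'$ and $\delta=1/(2K)$. Choose $b\geq1$ such that $K(e^{1/b}-1)\leq(K-1)^2$. For an integer $N\geq2$, let
$$\omega_N(s)=\begin{cases}(b+s)^a,&0\leq s<N,\\ \delta(b+N)^\gamma(b+2N-s)^{-a'},&N\leq s\leq2N.\end{cases}$$
\end{notation}

The function $\omega_N$ increases on each half of $[0,2N]$ and is multiplied by $\delta$ at $N$. Its logarithmic derivative is at most $1/b$ on each half. Hence
\begin{equation}\label{lip}
\frac{\omega_N(s)}{\omega_N(u)}\leq e^{(s-u)/b}\qquad(0\leq u\leq s\leq2N).
\end{equation}
With $c_K=\delta(2b+4)^{-\gamma}$, we also have
\begin{equation}\label{low}
\frac{\omega_N(s)}{\omega_N(u)}\geq c_K(2N)^\gamma\qquad(0\leq u\leq1,\ \ 2N-2\leq s\leq2N).
\end{equation}

\begin{lemma}\label{glue}
For all $\lambda>0$ and $N\geq2$, the operator $R=R_\lambda^{\omega_N}$ has norm at most $K$ on $L_p(0,2N)$.
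\end{lemma}

\begin{proof}
Let $R_1$ be the operator associated with $\sigma_1(s)=(b+s)^a$ on $(0,\infty)$. Let $R_2$ be the one associated with $\sigma_2(s)=(b+2N-s)^{-a'}$ on $(-\infty,2N)$. Up to a translation and a dilation, $R_1$ is a compression of $V_a$ on $L_p$. Up to a reflection and a dilation, $R_2^*$ is a compression of $V_{a'}$ on $L_{p'}$. So both have norm at most $K$.

Let $f\geq0$, and put $f_1=f1_{(0,N)}$, $f_2=f1_{(N,2N)}$ and $\beta=R_1f_1(N)$. On $(0,N)$ we have $Rf=R_1f_1$. For $s>N$ we have $R_1f_1(s)\geq\beta e^{-\lambda(s-N)}$, because $\sigma_1$ increases. Therefore
\begin{equation}\label{first}
\int_0^N(Rf)^p+\frac{\beta^p}{p\lambda}\leq K^p\|f_1\|_p^p.
\end{equation}
For $N<s<2N$, we have
$$Rf(s)=R_2f_2(s)+\delta\beta\,e^{-\lambda(s-N)}\frac{\sigma_2(s)}{\sigma_2(N)}.$$
Let $f_0(u)=\delta\beta p'e^{-(p'-1)\lambda(N-u)}1_{\{u<N\}}$. Since $\sigma_2$ increases, $R_2f_0(N)\geq\delta\beta$. It follows that $Rf\leq R_2(f_0+f_2)$ on $(N,2N)$. The functions $f_0$ and $f_2$ have disjoint supports, so
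\begin{equation}\label{second}
\int_N^{2N}(Rf)^p\leq K^p\|f_2\|_p^p+\frac{(K\delta)^p(p')^{p-1}\beta^p}\lambda.
\end{equation}
Now $K\delta=1/2$ and $p^{1/p}(p')^{1/p'}\leq2$. Hence the last term of \eqref{second} is at most $\beta^p/(p\lambda)$. Adding \eqref{first} and \eqref{second} proves the lemma.
\end{proof}

\subsection{Examples on \texorpdfstring{$L_p$}{Lp}}

For $K=1$, the identity shows that Theorems \ref{disc} and \ref{cont} are optimal. We treat $K>1$, keeping the notation above. Taking $p=2$ covers the Hilbert case.

\begin{thm}\label{excont}
For $1<p<\infty$ and $K>1$, there is a positive $C_0$-semigroup on a commutative $L_p$-space with $K_T=K$ and $\|T_t\|\geq c_Kt^{\gamma_p(K)}$ for all $t\geq2$.
\end{thm}

\begin{proof}
On $L_p(0,2N)$, consider the nilpotent semigroup
$$T_t^Nf(s)=\frac{\omega_N(s)}{\omega_N(s-t)}f(s-t)1_{\{s>t\}}.$$
By \eqref{lip}, $\|T_t^N\|\leq e^t$. So the $\ell_p$-sum $T_t=\bigoplus_{N\geq2}T_t^N$ is a positive $C_0$-semigroup. If $\Re z=\lambda>0$, the kernel of the resolvent of $T^N$ at $z$ has the same modulus as that of $\lambda^{-1}R_\lambda^{\omega_N}$. By Lemma \ref{glue}, these resolvents have norm at most $K/\lambda$. Their direct sum is the resolvent of $T$, so $K_T\leq K$.

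Given $t\geq2$, choose $N$ with $2N-2\leq t<2N$. By \eqref{low}, $\|T_t\|\geq\|T_t^N\|\geq c_Kt^\gamma$. Since $\gamma_p$ is strictly increasing, Theorem \ref{cont} rules out $K_T<K$.
\end{proof}

\begin{thm}\label{exdisc}
For $1<p<\infty$ and $K>1$, there is a positive operator $S$ on $\ell_p$ with $K_S=K$ and $\|S^n\|\geq c_Kn^{\gamma_p(K)}$ for all $n\geq2$.
\end{thm}

\begin{proof}
For $0\leq j<2N$, put $l_j=\int_j^{j+1}\log\omega_N$. Define a weighted shift on $\ell_p^{2N}$ by $S_Ne_j=e^{l_{j+1}-l_j}e_{j+1}$ for $j<2N-1$, and $S_Ne_{2N-1}=0$. By \eqref{lip}, $\|S_N\|\leq e^{1/b}$. Let $S=\bigoplus_{N\geq2}S_N$. If $n\in\{2N-2,2N-1\}$, then \eqref{low} gives $\|S^n\|\geq e^{l_n-l_0}\geq c_Kn^\gamma$.

By positivity, the bound $K_S\leq K$ will follow from
\begin{equation}\label{goal}
\|(1-rS_N)^{-1}\|\leq\frac K{1-r}\qquad(0<r<1,\ N\geq2).
\end{equation}
Suppose first that $1-r>K-1$. By the choice of $b$,
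$$1-r\|S_N\|\geq1-r-\frac{(K-1)^2}K\geq\frac{1-r}K,$$
and the Neumann series gives \eqref{goal}.

Suppose now that $1-r\leq K-1$, and write $r=e^{-\lambda}$. Let $B$ be the matrix with entries
$$B_{jk}=\lambda^{-1}\big\langle R_\lambda^{\omega_N}1_{(k,k+1)},1_{(j,j+1)}\big\rangle.$$
By Lemma \ref{glue}, $\|B\|\leq K/\lambda$ on $\ell_p^{2N}$. For $j>k$, Jensen's inequality gives $B_{jk}\geq r^{j-k}e^{l_j-l_k}$, which is the corresponding entry of $(1-rS_N)^{-1}$. Also $B_{jj}\geq r/2$, because $\omega_N$ increases on $(j,j+1)$. Thus $0\leq(1-rS_N)^{-1}\leq B+(1-r/2)\mathrm{Id}$ entrywise, and
$$\|(1-rS_N)^{-1}\|\leq\frac K\lambda+1-\frac r2\leq K\Big(\frac1\lambda+\frac12\Big)\leq\frac K{1-e^{-\lambda}}.$$
This proves \eqref{goal}. Finally $K_S=K$ by Theorem \ref{disc}.
\end{proof}

\begin{rk}
Let $S$ be the operator of Theorem \ref{exdisc} for $p=2$. Left multiplication by $S$ on any Schatten class $S_p$ has Kreiss constant $K$, and its powers have the same norms as those of $S$. By \eqref{gamma2}, $1-\gamma_2(K)\leq K^{-2}$. So the order $K^{-2}$ in Corollary \ref{nclp} cannot be improved, for any $p$. For $p\neq2$, positivity therefore widens the optimal gap from order $K^{-2}$ to order $K^{-\min(p,p')}$.
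\end{rk}

\subsection{Spaces that are not superreflexive}

We finish with the converse of Corollary \ref{super}. The construction pairs a summing sequence with a sequence of differences. Similar pairings are used in \cite{AAW} to produce highly conditional bases.

\begin{thm}\label{charac}
For a Banach space $X$ and $K\geq1$, let $G_n(X,K)$ be the supremum of $\|T^n\|$ over all operators $T$ with $K_T\leq K$ on closed subspaces of $X$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is superreflexive.
\item For every $K$, there is $\eps>0$ such that $G_n(X,K)=O(n^{1-\eps})$.
\item For every $K$, $\liminf_nG_n(X,K)/n=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{super} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is obvious. Assume that (i) fails, and let $Y$ be a non reflexive space that is finitely representable in $X$. To contradict (iii), it suffices to find a constant $C$ and, for each $n$, an operator $T$ on a finite dimensional subspace of $Y$ with $K_T\leq C$ and $\|T^n\|\geq n/C$.

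The space $Y$ contains a bounded sequence $(x_j)$ with no weakly convergent subsequence. Passing to a subsequence, there is $y^*\in Y^*$ with $\inf_j|y^*(x_j)|>0$. A bounded set that is bounded away from $0$ and is not relatively weakly compact contains a basic sequence \cite[Theorem 1.5.6]{AK}. After rescaling, we may thus assume that $(x_j)$ is a bounded basic sequence with $y^*(x_j)=1$. Let $P_k$ be its basis projections. Below, $C$ depends only on $(x_j)$ and $y^*$.

For $1\leq j\leq n$, put $v_j=x_j$ and $u_j=x_{n+j+1}-x_{n+j}$. Let $E$ be the span of these $2n$ independent vectors. If $y=\sum_j(\alpha_jv_j+\beta_ju_j)$ and $1\leq k\leq n$, then
$$\sum_{j\leq k}\alpha_jv_j=P_ky,\qquad\beta_k=-y^*\big((P_{n+k}-P_n)y\big),\qquad\sum_{j\leq k}\beta_ju_j=(P_{n+k}-P_n)y+\beta_kx_{n+k+1}.$$
So these three quantities are bounded by $C\|y\|$.

Let $\zeta_j=e^{(-1+2\pi ij)/n}$, and define $T$ on $E$ by
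$$Tv_j=\zeta_jv_j,\qquad Tu_j=\zeta_j(u_j+v_j/n).$$
Then $T^nu_j=e^{-1}(u_j+v_j)$. The vector $u=\sum_ju_j=x_{2n+1}-x_{n+1}$ has norm at most $C$, while $y^*(T^nu)=n/e$. Hence $\|T^n\|\geq n/C$.

For $|z|>1$, put $r_j=(z-\zeta_j)^{-1}$. Then $R(z,T)v_j=r_jv_j$ and $R(z,T)u_j=r_ju_j+\zeta_jr_j^2v_j/n$. We have $|r_{j+1}-r_j|\leq\frac{2\pi}n|r_j||r_{j+1}|$, so summation by parts gives
$$\|R(z,T)\|\leq C\Big(|r_n|+\sum_{j<n}|r_{j+1}-r_j|+\frac1n\sum_j|r_j|^2\Big)\leq C\Big(\frac1{|z|-1}+\frac1n\sum_j|r_j|^2\Big).$$
Let $\theta=e^{-1/n}/|z|$. The Fourier series of the Poisson kernel reads
$$|r_j|^2=\frac1{|z|^2-e^{-2/n}}\sum_{k\in\bZ}\theta^{|k|}e^{ik(2\pi j/n-\arg z)}.$$
Averaging over $j$ keeps only the multiples of $n$. Since $\theta^n\leq1/e$, we get
$$\frac1n\sum_j|r_j|^2\leq\frac1{|z|^2-1}\cdot\frac{1+\theta^n}{1-\theta^n}\leq\frac2{|z|-1}.$$
Thus $K_T\leq C$, which completes the proof.
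\end{proof}

\section*{Artificial Intelligence Statement}

\noindent The results and the text of this paper were produced by an AI system.

\end{document}
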